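\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\CAT}{\ensuremath{\operatorname{CAT}}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{convention}[theorem]{Convention}

\title[Hierarchies without relatively geometric actions]{Quasi-convex hierarchies without relatively geometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

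\begin{abstract}
We show that the Hsu--Wise Combination Theorem and Wise's Quasi-convex Hierarchy Theorem do not extend to relatively hyperbolic groups with arbitrary peripheral subgroups. For every finitely generated group $P$ which is neither amenable nor residually finite, we build a group which is hyperbolic relative to copies of $P$, has a malnormal, full, relatively quasi-convex hierarchy, and has no relatively geometric action on a \CAT$(0)$ cube complex. The same construction shows that malnormal quasi-convex combinations of cocompactly cubulated groups need not be cocompactly cubulated.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems turn splittings of hyperbolic groups into actions on \CAT$(0)$ cube complexes. Hsu and Wise \cite{HW2015} proved that a hyperbolic group which splits over a malnormal quasi-convex subgroup, with virtually compact special vertex groups, is cocompactly cubulated. Building on this, Wise \cite{WiseBook} proved that a hyperbolic group with a quasi-convex hierarchy is virtually compact special. Both results underlie Agol's proof of the Virtual Haken Conjecture \cite{Agol}.

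Einstein and Groves \cite{EG20,EG22} began a parallel theory for relatively hyperbolic groups, in which the peripheral subgroups are elliptic and so need not be cubulated themselves. In \cite{EG22} they obtain convex cores for arbitrary peripheral subgroups, and a version of Agol's Theorem for residually finite ones. They name relative versions of the Hsu--Wise Theorem and of the Hierarchy Theorem as the next goals, leaving the hypotheses unspecified. Since these are statements about the existence of walls, one could hope that they need no assumption on the peripheral subgroups. None is needed to cubulate small cancellation quotients of free products, either cocompactly (Martin--Steenbock \cite{MS}, for cubulated factors) or relatively geometrically (Einstein--Ng \cite{EN}).

In this paper we prove that both theorems are false in that generality. They fail for \emph{every} non-amenable peripheral group which is not residually finite. We begin with the two definitions needed to say this precisely; other terms are explained in Section~\ref{s:prelim}.

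\begin{definition}\cite{EG20}\label{def:RG}
Let $(G,\mc P)$ be relatively hyperbolic. An action of $G$ on a \CAT$(0)$ cube complex is \emph{relatively geometric} if it is cocompact, every element of $\mc P$ fixes a point, and every infinite cube stabilizer has finite index in a maximal parabolic subgroup.
\end{definition}

\begin{definition}\label{def:hierarchy}
Let $(G,\mc P)$ be relatively hyperbolic. A splitting $G=B\ast_C B'$ or $G=B\ast_C$ is \emph{admissible} if $C$ is almost malnormal, full and relatively quasi-convex in $(G,\mc P)$, and each vertex group is hyperbolic relative to its induced peripheral structure. The pair $(G,\mc P)$ has a \emph{malnormal hierarchy} if finitely many successive admissible splittings reduce it to maximal parabolic subgroups.
\end{definition}

This is a restrictive kind of hierarchy. In particular, it does not allow passage to finite-index subgroups. Our main result is proved in Section~\ref{s:actions}.

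\begin{theorem}\label{t:main}
Let $P$ be a finitely generated group which is neither amenable nor residually finite. There is a relatively hyperbolic pair $(G,\mc P)$, with every element of $\mc P$ isomorphic to $P$, so that
\begin{enumerate}
\item $(G,\mc P)$ has a malnormal hierarchy; and
\item no finite-index subgroup of $G$, with its induced peripheral structure, acts relatively geometrically on a \CAT$(0)$ cube complex.
\end{enumerate}
\end{theorem}

Thus for a non-amenable peripheral group, residual finiteness is necessary for a relatively geometric Hierarchy Theorem, even one which asserts only that an action exists.

The obstruction is not an artifact of improper actions. In Section~\ref{s:lattices} we prove the following statement about ordinary cubulations.

\begin{theorem}\label{t:cocompact}
There is a group $P$ acting freely and cocompactly on a product of two trees, and a torsion-free group $G$ which is hyperbolic relative to copies of $P$ and has a malnormal hierarchy, so that no finite-index subgroup of $G$ acts properly and cocompactly on a \CAT$(0)$ cube complex.
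\end{theorem}

In either theorem, consider a lowest group in the hierarchy which has no action of the kind in question. It is not a copy of $P$, so it splits admissibly, and we obtain the failure of the Hsu--Wise Theorem.

\begin{cor}\label{c:HW}
\begin{enumerate}
\item There is a relatively hyperbolic group with no relatively geometric action on a \CAT$(0)$ cube complex, which has an admissible splitting whose vertex groups have such actions.
\item There is a relatively hyperbolic group which is not cocompactly cubulated, but which splits over a malnormal, full, relatively quasi-convex subgroup with cocompactly cubulated vertex groups.
\end{enumerate}
\end{cor}

For Kazhdan peripheral subgroups we control all actions, on cube complexes of any dimension.

\begin{theorem}\label{t:kazhdan}
Let $P$ be a group with property \textup{(T)} which is not residually finite. There is a group $G$, hyperbolic relative to copies of $P$ and with a malnormal hierarchy, so that some non-parabolic vertex group of the hierarchy has bounded orbits in every action of $G$ on a \CAT$(0)$ cube complex. Moreover, $G$ has no relatively geometric action with respect to any relatively hyperbolic structure consisting of proper subgroups.
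\end{theorem}

For example, $P$ may be Deligne's central extension of $\operatorname{Sp}_4(\mathbb Z)$ \cite{Deligne,BHV}. All three theorems come from one construction. For an element $z$ acting on a set, write $\supp(z)$ for the set of points which it moves.

\begin{definition}\label{def:expanding}
Let $P$ have a finite symmetric generating set $\Sigma_P$, and let $z\in P$ and $\kappa>0$. A $P$--set $\Omega$ is \emph{$(z,\kappa)$--expanding} if
\[ \bigl\|\eta|_{\supp(z)}\bigr\|\le \kappa\max_{x\in\Sigma_P}\|x\eta-\eta\| \qquad\text{for all }\eta\in\ell^2(\Omega). \]
\end{definition}

\begin{theorem}\label{t:technical}
Let $P$ be a non-amenable group with a finite symmetric generating set $\Sigma_P$, let $z\in P\smallsetminus\{1\}$ and let $\kappa>0$. There is a relatively hyperbolic pair $(G,\mc P)$ with a malnormal hierarchy, where $\mc P$ consists of twelve copies of $P$, and a vertex group $A$ of the hierarchy so that:
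\begin{enumerate}
\item\label{i:big} $A$ contains every element of $\mc P$, and lies in no proper almost malnormal subgroup of $G$; and
\item\label{i:bounded} if $G$ acts on a \CAT$(0)$ cube complex whose set of half-spaces is $(z,\kappa)$--expanding for each element of $\mc P$, then $A$ has bounded orbits.
\end{enumerate}
\end{theorem}

Here is the idea. In Section~\ref{s:fixed} we find a small set $W$ of group elements which, in any fixed point free action on a Hilbert space, moves some point much further than the generators do. In Section~\ref{s:construction} we place conjugates of $P$, in three colors, near each element of $W$. A Dehn filling makes the conjugates of $z$ of any two colors at one place generate the whole group $A$. Three stable letters, one for each color, then conjugate these copies of $P$ back near the identity. A half-space which is not $A$--invariant is moved by some one color both at $1$ and at $w\in W$. Expansion then shows that $w$ moves no point very far.

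The closest earlier result of which we know is due to Manning and Ruffoni \cite{MR}. They use subgroups with property (T) in a Dehn filling to show that, in every relative cubulation of a certain $3$--manifold group, some hyperplane stabilizer meets a peripheral subgroup in an infinite group. Our obstruction excludes such hyperplanes as well. The set $W$ comes from the derandomized squaring of Rozenman and Vadhan \cite{RV}, and finding a fixed point by comparing energies at two scales goes back to Gromov and Silberman \cite{Gromov,Silberman}. The group $P$ in Theorem~\ref{t:cocompact} comes from Wise's doubling trick \cite{WiseCSC}.

Our results say nothing about peripheral subgroups which are residually finite or amenable. Nor do they address hierarchies whose edge groups contain no infinite parabolic subgroups.

\begin{convention}
We write $g^h=hgh\inv$. Actions on cube complexes are by cubical automorphisms, and boundedness refers to the combinatorial metric. Relatively hyperbolic groups are finitely generated, with finitely many peripheral subgroups, all infinite.
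\end{convention}

\section{Preliminaries}\label{s:prelim}

\subsection{Relatively hyperbolic groups}

We refer to \cite{Hruska,EG22} for relative hyperbolicity and relative quasi-convexity. The \emph{maximal parabolic} subgroups of $(G,\mc P)$ are the conjugates of elements of $\mc P$. A subgroup $H$ is \emph{full} if it meets each maximal parabolic $R$ in a group which is finite or has finite index in $R$. The infinite intersections, up to $H$--conjugacy, form the \emph{induced peripheral structure} on $H$. A collection $\{H_r\}$ is \emph{malnormal} (respectively \emph{almost malnormal}) if $H_r^g\cap H_{r'}$ is trivial (respectively finite) unless $r=r'$ and $g\in H_r$. A hyperbolic group is hyperbolic relative to the empty collection.

We use the following known results.

\begin{theorem}\label{t:RH}
\begin{enumerate}
\item\label{i:yang} \cite[Theorem 1.1]{Yang} Let $(G,\mc P)$ be relatively hyperbolic, and let $\mc Q$ be a finite collection of infinite subgroups so that each element of $\mc P$ lies in an element of $\mc Q$. Then $(G,\mc Q)$ is relatively hyperbolic if and only if $\mc Q$ is almost malnormal and its elements are relatively quasi-convex in $(G,\mc P)$.
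\item\label{i:refine} \cite[Corollary 1.14]{DS} If $(G,\mc Q)$ is relatively hyperbolic, and each $Q\in\mc Q$ is hyperbolic relative to $\mc P_Q$, then $G$ is hyperbolic relative to $\bigcup\mc P_Q$.
\item\label{i:combine} \cite{Dahmani}, \cite[Corollaries 1.4 and 1.5]{OsinHNN} Let $(B,\mc Q\sqcup\{C\})$ be relatively hyperbolic. An HNN extension of $B$ identifying $C$ with an element of $\mc Q$ is hyperbolic relative to $\mc Q$. If $(B',\mc Q')$ is relatively hyperbolic, an amalgam of $B$ and $B'$ identifying $C$ with an element of $\mc Q'$ is hyperbolic relative to $\mc Q\cup\mc Q'$.
\item\label{i:fill} \cite[Theorem 1.1]{OsinFill} Let $(G,\mc Q)$ be relatively hyperbolic. There is a finite set $\mc F\subset G\smallsetminus\{1\}$ so that, given subgroups $N_Q\unlhd Q$ disjoint from $\mc F$, each $Q/N_Q$ embeds in the quotient of $G$ by the normal closure of $\bigcup N_Q$, and this quotient is hyperbolic relative to the groups $Q/N_Q$.
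\end{enumerate}
\end{theorem}

A free product is hyperbolic relative to its factors. A finitely generated subgroup acts cocompactly on a subtree of the Bass--Serre tree, and so is relatively quasi-convex \cite[Theorem 1.7]{MPW}.

\subsection{Admissible splittings}

\begin{definition}
Let $(B,\mc P)$ be relatively hyperbolic. Subgroups $C_1,\dots,C_n$ are \emph{adapted to $\mc P$} if there is a partition $\mc P=\mc P_0\sqcup\dots\sqcup\mc P_n$ so that the pairs $(C_r,\mc P_r)$, for $r\ge1$, and $(B,\mc P_0\cup\{C_1,\dots,C_n\})$ are relatively hyperbolic.
\end{definition}

\begin{lemma}\label{l:glue}
\begin{enumerate}
\item\label{i:hnn} Let $C_1,\dots,C_n\le B$ be adapted to $\mc P$, and let $\phi\co C_1\to C_2$ be an isomorphism taking $\mc P_1$ onto $\mc P_2$. Then $B\ast_\phi$ is hyperbolic relative to $\mc P\smallsetminus\mc P_2$. The splitting is admissible and induces $\mc P$ on $B$, and $C_3,\dots,C_n$ are adapted to $\mc P\smallsetminus\mc P_2$.
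\item\label{i:amalgam} For $i=1,2$, let $(B_i,\mc P_i\sqcup\{E_i\})$ be relatively hyperbolic, where $E_1\cong E_2$ is hyperbolic. Then $B_1\ast_{E_1=E_2}B_2$ is hyperbolic relative to $\mc P_1\cup\mc P_2$. The splitting is admissible and induces $\mc P_i$ on $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \eqref{i:hnn}; the proof of \eqref{i:amalgam} is the same. By Theorem~\ref{t:RH}\eqref{i:combine}, $G=B\ast_\phi$ is hyperbolic relative to $\mc Q=\mc P_0\cup\{C_1,C_3,\dots,C_n\}$. Theorem~\ref{t:RH}\eqref{i:refine} gives the first and last assertions. By Theorem~\ref{t:RH}\eqref{i:yang}, $\mc Q$ is almost malnormal and $C_1$ is relatively quasi-convex. Almost malnormality of $\mc Q$ shows that a maximal parabolic of $(G,\mc P\smallsetminus\mc P_2)$ with infinite intersection with $C_1$ is a $C_1$--conjugate of an element of $\mc P_1$. In particular $C_1$ is full.

Each element of $\mc P$ is a maximal parabolic of $G$. Conversely, suppose that $R\in\mc P$ and $R^g\cap B$ is infinite, where $g\notin B$. This intersection fixes two vertices of the Bass--Serre tree, and hence fixes an edge at the vertex of $B$. The stabilizer of that edge is a $B$--conjugate of $C_1$ or $C_2$. By the previous paragraph, $R^g$ is a $B$--conjugate of an element of $\mc P_1\cup\mc P_2$. Thus the induced structure on $B$ is $\mc P$.
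\end{proof}

\subsection{Cube complexes and Hilbert spaces}\label{ss:hilbert}

Let $G$ act on a \CAT$(0)$ cube complex $X$ with set of half-spaces $\Omega$. For a vertex $v$, let $\mathbf 1_v\co\Omega\to\mathbb R$ be the indicator function of the half-spaces containing $v$, so that $\|\mathbf 1_v-\mathbf 1_{v'}\|^2=2d(v,v')$. As in \cite{NR}, $G$ acts isometrically on the affine Hilbert space
\[ \mathbb E(X)=\mathbf 1_v+\ell^2(\Omega) \]
by permuting coordinates. A subgroup which fixes a point of $\mathbb E(X)$ has bounded orbits in $X$.

If a subgroup $G_0$ of index $n$ in $G$ acts on $X$, there is an \emph{induced} action of $G$ on $X^n$. Projection to the first factor is $G_0$--equivariant, and the half-space stabilizers for $X^n$ are the $G$--conjugates of the half-space stabilizers for $X$.

The next fact is standard. The representation $\ell^2(\Omega)$ in it is weakly contained in the regular representation, which has no almost invariant vectors \cite[Appendices F and G]{BHV}.

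\begin{lemma}\label{l:kesten}
Let $\Gamma$ be a non-amenable group with finite generating set $\Sigma$. There is $\kappa_0$ so that, for every $\Gamma$--set $\Omega$ with amenable point stabilizers and every $\eta\in\ell^2(\Omega)$, we have $\|\eta\|^2\le\kappa_0\sum_{x\in\Sigma}\|x\eta-\eta\|^2$.
\end{lemma}

\section{A fixed point criterion}\label{s:fixed}

In this section $L$ is any group with a finite symmetric generating set $\Sigma$. Given an isometric action of $L$ on a real affine Hilbert space $\mathbb E$, write
\[ \sigma(\xi)=\max_{x\in\Sigma}\|x\xi-\xi\|. \]
An element of word length $r$ moves $\xi$ by at most $r\sigma(\xi)$.

\begin{proposition}\label{p:criterion}
There are a constant $c$ and sets $W_k\subset L$, for $k\ge1$, with the following properties.
\begin{enumerate}
\item $1\in W_k$, $|W_k|\le c^k$, and elements of $W_k$ have word length at most $2^k$.
\item For every $K$ the following holds for all sufficiently large $k$. If $L$ acts isometrically on a real affine Hilbert space $\mathbb E$ and
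\begin{equation}\label{eq:criterion}
\|w\xi-\xi\|\le Kk\,\sigma(\xi)\qquad\text{for all $w\in W_k$ and $\xi\in\mathbb E$,}
\end{equation}
then $L$ fixes a point of $\mathbb E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every perfect square $n$, the Margulis--Gabber--Galil graph is an $8$--regular multigraph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $5\sqrt2$ \cite[Theorem 8.2]{HLW}. Let $(a_{rs})$ be the twelfth power of its adjacency matrix. This symmetric matrix has row sums $d=8^{12}$, and its non-trivial eigenvalues are at most $d/4$.

We define lists $\mc W_k$ of elements of $L$, with repetitions allowed. Each has square length and is \emph{symmetric}, meaning that $g$ and $g\inv$ occur equally often. Let $\mc W_0$ be $\Sigma$, padded with copies of $1$ to a square length $n_0$. Given $\mc W_k=(g_1,\dots,g_n)$, let $\mc W_{k+1}$ contain $a_{rs}$ copies of $g_r\inv g_s$ for each pair $(r,s)$. Then $\mc W_k$ has length $n_0d^k$. Let $W_k$ consist of $1$ and the entries of $\mc W_k$. The first property is clear.

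Fix an action on $\mathbb E$, with linear part $\pi$. Define
\[ \mc E_k(\xi)=\avg_{g\in\mc W_k}\|g\xi-\xi\|^2,\qquad m=\avg_{g\in\mc W_k}(g\xi-\xi),\qquad M_k\xi=\xi+\tfrac12m. \]
The variance of the points $g_r\xi$ is $\mc E_k(\xi)-\|m\|^2$, so the eigenvalue bound gives
\[ \mc E_{k+1}(\xi)=\frac1{nd}\sum_{r,s}a_{rs}\|g_r\xi-g_s\xi\|^2\ge\tfrac32\bigl(\mc E_k(\xi)-\|m\|^2\bigr). \]
By symmetry of $\mc W_k$ we have $\avg\langle g\xi-\xi,\pi(g)m\rangle=\avg\langle\xi-g\inv\xi,m\rangle=-\|m\|^2$. Therefore
\begin{align*}
\mc E_k(M_k\xi)&=\mc E_k(\xi)+\avg\langle g\xi-\xi,\pi(g)m-m\rangle+\tfrac14\avg\|\pi(g)m-m\|^2\\
&\le\mc E_k(\xi)-2\|m\|^2+\|m\|^2 .
\end{align*}
Thus $\mc E_k(M_k\xi)\le\frac23\mc E_{k+1}(\xi)$ for all $k$ and $\xi$.

Suppose that \eqref{eq:criterion} holds, and let $M=M_0M_1\cdots M_{k-1}$. Then
\[ \sigma(M\xi)^2\le n_0\,\mc E_0(M\xi)\le n_0\left(\tfrac23\right)^k\mc E_k(\xi)\le n_0\left(\tfrac23\right)^kK^2k^2\,\sigma(\xi)^2 . \]
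If $k$ is large in terms of $K$ and $n_0$, then $\sigma(M\xi)\le\frac12\sigma(\xi)$ for all $\xi$. Each $M_r$ moves a point $\xi$ by at most $2^r\sigma(\xi)$, and $\sigma$ is $2$--Lipschitz. Hence $\|M\xi-\xi\|$ is at most $\sigma(\xi)$ times a constant depending only on $k$. So the sequence $(M^r\xi)_{r\ge0}$ is Cauchy, and $\sigma$ vanishes at its limit.
\end{proof}

\section{The construction}\label{s:construction}

Fix $P$, $\Sigma_P$ and $z$ as in Theorem~\ref{t:technical}. Take copies $P_{j,i}$ of $P$ for $1\le j\le9$ and $i\in\{1,2\}$, and let
\[ L_i=P_{1,i}\ast\dots\ast P_{9,i},\qquad L=L_1\ast L_2 . \]
We call the $P_{j,i}$ the \emph{factors}, and those with $j\ge7$ the \emph{marker factors}. Syllables and normal forms refer to this decomposition into eighteen factors. For $j\le6$ let $Q_j=P_{j,1}\ast P_{j,2}$, and let $Q=Q_1\ast\dots\ast Q_6$. Let $\Sigma_i$ be the union of the copies of $\Sigma_P$ in $L_i$, and $\Sigma=\Sigma_1\cup\Sigma_2$.

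Apply Proposition~\ref{p:criterion} to $(L,\Sigma)$, and let $W=W_k$. The construction works for every $k$, which is chosen in Section~\ref{s:actions}.

\subsection{Markers}

For $j\in\{1,2,3\}$, let $j^+$ be the next element of $\{1,2,3\}$ in cyclic order. Take two formal symbols $\mathsf a,\mathsf b$, and define
\[ \Theta=\bigl\{(w,j,i,x)\mid w\in W,\ j\in\{1,2,3\},\ i\in\{1,2\},\ x\in\Sigma_i\sqcup\{\mathsf a,\mathsf b\}\bigr\}. \]
Let $S=\Theta\times\{1,2,3\}$. If $\theta=(w,j,i,x)$, then $s=(\theta,n)$ has \emph{position} $w(s)=w$ and \emph{side} $i$. Its \emph{color} is $j$ if $n\ne2$, and $j^+$ if $n=2$. The number $N$ of elements of $S$ with a given position does not depend on $k$. Let $S'=\{s'\mid s\in S\}$ be a disjoint copy of $S$. The element $s'$ has position $1$ and the same side as $s$, and its color is the color of $s$ plus $3$.

Let $V=W\inv QW\cup\Sigma$. Let $Y_0$ consist of $1$ and all syllables of elements of $W\cup W\inv\cup\Sigma$, and let $Y=Y_0Y_0$, a symmetric set. A syllable of $w\inv q$ in a marker factor, where $w\in W$ and $q\in Q$, is a syllable of $w\inv$. It follows that
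\begin{equation}\label{eq:Y}
\text{every syllable of an element of $V$ which lies in a marker factor is in $Y$.}
\end{equation}

For each $s\in S\cup S'$, of side $i$, choose $f_s\in P_{7,i}$, $m_s\in P_{8,i}$ and $g_s\in P_{9,i}$ so that
\begin{enumerate}
\item[(M1)] $f_s,m_s,g_s\notin Y$; and
\item[(M2)] if $s\ne\tilde s$ then $f_{\tilde s}\notin Yf_s$, $g_{\tilde s}\notin g_sY$ and $m_{\tilde s}\ne m_s^{\pm1}$.
\end{enumerate}
The \emph{marker} of $s$ is $u_s=f_sm_sg_s\in L_i$. We make these choices one at a time. The sizes of $Y$ and $S$ are at most exponential in $k$, and hence so is the number of forbidden elements at each step. Since $P$ is non-amenable it has exponential growth. We may therefore arrange that
\begin{equation}\label{eq:short}
\text{every marker has $\Sigma$--length at most $K_1k$,}
\end{equation}
where $K_1$ does not depend on $k$.

\begin{definition}
A \emph{marked expression} for $h\in L$ is an equation
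\[ h=p_1\cdot u_{s_1}^{\eps_1}v_1\cdots u_{s_n}^{\eps_n}v_n\cdot p_1\inv, \]
where $n\ge1$, $p_1\in L$, $\eps_r=\pm1$ and $v_r\in V$. We extend $s_r,\eps_r,v_r$ periodically to all $r\in\mathbb Z$, and require that $v_r\ne1$ whenever $(s_{r+1},\eps_{r+1})=(s_r,-\eps_r)$. The \emph{locations} $p_r$ are defined by $p_{r+1}=p_ru_{s_r}^{\eps_r}v_r$.
\end{definition}

\begin{lemma}\label{l:marked}
An element $h$ with a marked expression is not conjugate into $Q$ or into a factor. Suppose that $h^\gamma$ also has a marked expression, with data $\tilde s_r,\tilde\eps_r,\tilde p_r$. Then there is $e\in\mathbb Z$ so that
\[ \tilde s_{r+e}=s_r,\qquad\tilde\eps_{r+e}=\eps_r,\qquad\tilde p_{r+e}=\gamma p_r\qquad\text{for all }r. \]
\end{lemma}

\begin{proof}
Between $m_{s_r}^{\eps_r}$ and $m_{s_{r+1}}^{\eps_{r+1}}$ the expression reads $J_r=yv_ry'$, where $y\in\{g_{s_r},f_{s_r}\inv\}$ and $y'\in\{f_{s_{r+1}},g_{s_{r+1}}\inv\}$. We claim that $J_r\ne1$, that its normal form begins in the factor of $y$, and that it ends in the factor of $y'$.

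Suppose first that $y,v_r,y'$ lie in one factor. Then $\eps_{r+1}=-\eps_r$, $v_r\in Y$, and $J_r$ is $g_{s_r}v_rg_{s_{r+1}}\inv$ or $f_{s_r}\inv v_rf_{s_{r+1}}$. This is non-trivial by (M2) if $s_r\ne s_{r+1}$, and because $v_r\ne1$ otherwise. If $y,v_r,y'$ do not lie in one factor, then each of $y,y'$ merges with at most one syllable of $v_r$, and they do not merge with the same one. By \eqref{eq:Y} and (M1) neither cancels. This proves the claim.

Thus the periodic word $\cdots m_{s_r}^{\eps_r}J_rm_{s_{r+1}}^{\eps_{r+1}}J_{r+1}\cdots$ is in normal form, which gives the first assertion. Consider the Bass--Serre tree whose vertices are the elements of $L$ and the cosets of the factors. The periodic word labels the oriented axis of $h$ in this tree.

A syllable of $J_r$ in $P_{8,1}$ or $P_{8,2}$ is a syllable of $v_r$, and so lies in $Y$. Hence the only syllables of the form $m_s^{\pm1}$ on the axis are the displayed ones. Such a syllable determines $s_r$, by (M2). The factor of the preceding syllable determines $\eps_r$. The syllable starts at the vertex $p_rf_{s_r}$ if $\eps_r=1$ and at $p_rg_{s_r}\inv$ if $\eps_r=-1$, which determines $p_r$. Finally, $\gamma$ takes the oriented axis of $h$ to that of $h^\gamma$ and preserves labels.
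\end{proof}

\subsection{A malnormal collection}

For $1\le j\le6$, let $S_j$ be the set of elements of $S\cup S'$ of color $j$, and define
\[ C_j=\bigl\langle\, Q_j,\ w(s)u_s\ (s\in S_j)\,\bigr\rangle. \]
For $s\in S$ of color $j$ and side $i$, let $z_s$ be the copy of $z$ in $P_{j,i}$, and let $\zeta_s=u_sz_su_s\inv$. For $\theta=(w,j,i,x)$ define
\[ d_\theta=\zeta_{(\theta,1)}\,\bar x\,\zeta_{(\theta,2)}\,\zeta_{(\theta,3)}\in L_i, \]
where $\bar x=x$ if $x\in\Sigma_i$, and $\bar x=1$ if $x\in\{\mathsf a,\mathsf b\}$. Let $D=\langle d_\theta\mid\theta\in\Theta\rangle$.

\begin{proposition}\label{p:malnormal}
The natural maps $Q_j\ast F(S_j)\to C_j$ and $F(\Theta)\to D$ are isomorphisms, where $F(\cdot)$ denotes a free group. No non-trivial element of $D$ is conjugate into a factor. The collection consisting of $C_1,\dots,C_6$, $D$ and the marker factors is malnormal in $L$.
\end{proposition}

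\begin{proof}
An element of $Q_j\ast F(S_j)$ is conjugate either into $Q_j$ or to a cyclically reduced word $s_1^{\eps_1}q_1\cdots s_n^{\eps_n}q_n$, with $n\ge1$ and $q_r\in Q_j$. In the second case write $(w(s_r)u_{s_r})^{\eps_r}=\alpha_ru_{s_r}^{\eps_r}\beta_r$, where
\[ (\alpha_r,\beta_r)=(w(s_r),1)\ \text{ if }\eps_r=1,\qquad(\alpha_r,\beta_r)=(1,w(s_r)\inv)\ \text{ if }\eps_r=-1. \]
Put $v_r=\beta_rq_r\alpha_{r+1}\in V$. If $(s_{r+1},\eps_{r+1})=(s_r,-\eps_r)$, then $v_r$ is conjugate to $q_r\ne1$. So the image of our element has a marked expression in which all markers have color $j$ and
\begin{equation}\label{eq:location}
p_r\in C_j\alpha_r .
\end{equation}

Next, write each $d_\theta$ as a product of six markers or inverses of markers, separated by elements $z_s$, $\bar x$ and $1$ of $V$. A cyclically reduced word in the $d_\theta$ then gives a marked expression. Indeed $z_s\ne1$, and the markers which meet between letters $d_\theta^{\pm1}$ and $d_{\tilde\theta}^{\pm1}$ have the same index only if these letters are mutually inverse. So the image of every non-trivial element of $F(\Theta)$ has a marked expression involving at least two colors. The first two assertions now follow from Lemma~\ref{l:marked}. So does the fact that $C_j$ and $D$ meet conjugates of marker factors trivially.

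It remains to consider $H,\tilde H\in\{C_1,\dots,C_6,D\}$ and $1\ne h\in H$ with $h^\gamma\in\tilde H$. We must show that $H=\tilde H$ and $\gamma\in H$.

Suppose that $h$ is conjugate in $L$ into $Q$. By the above, $H=C_j$ for some $j$ and $h$ is $C_j$--conjugate into $Q_j$, and similarly for $h^\gamma$. The conclusion follows because $\{Q_1,\dots,Q_6\}$ is malnormal in $L$.

Otherwise, apply Lemma~\ref{l:marked} to the marked expressions for $h$ and $h^\gamma$ found above. The same colors occur in both, so $H=\tilde H$. If $H=C_j$, then $\gamma\in C_j$ by \eqref{eq:location}, since $\alpha_r$ depends only on $(s_r,\eps_r)$. Suppose that $H=D$. After inverting $h$ if necessary, its cyclic reduction contains a letter $d_\theta$ with exponent $1$. The marker $u_{(\theta,3)}$ directly follows $u_{(\theta,2)}\inv$ only inside such a letter, and its location then lies in $D\,\zeta_{(\theta,1)}\bar x\zeta_{(\theta,2)}$. So $\gamma$ takes an element of this coset to another, and $\gamma\in D$.
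\end{proof}

By Theorem~\ref{t:RH}\eqref{i:yang}, $L$ is hyperbolic relative to the collection in Proposition~\ref{p:malnormal}.

\subsection{A Dehn filling}

We have $D=D_1\ast D_2$, where $D_i\le L_i$ is generated by the $d_\theta$ of side $i$. We now fill $D$, using relations which equate an element of $D_1$ with an element of $D_2$.

\begin{proposition}\label{p:A}
There is a quotient $A=L_1\ast_EL_2$ of $L$ with the following properties.
\begin{enumerate}
\item\label{i:Ahier} $A$ is hyperbolic relative to the set $\mc P_A$ of eighteen factors, and $(A,\mc P_A)$ has a malnormal hierarchy.
\item\label{i:Aadapted} The groups $C_1,\dots,C_6$ embed in $A$ and are adapted to $\mc P_A$, with $C_j$ hyperbolic relative to $\{P_{j,1},P_{j,2}\}$.
\item\label{i:Agen} For each $w\in W$ and any two colors in $\{1,2,3\}$, the elements $\zeta_s$ with $s$ of position $w$ and of one of these colors generate $A$.
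\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mc F$ be given by Theorem~\ref{t:RH}\eqref{i:fill} for $L$ and the collection in Proposition~\ref{p:malnormal}. Choose $n\ge1$ greater than the length, in the basis $\{d_\theta\}$, of every element of $\mc F\cap D$. Let $\Theta_0$ be the set of $(w,j,i,x)\in\Theta$ with $x\in\Sigma_i$. Choose distinct multiples $n_\theta\ge n$ of $3$, for $\theta\in\Theta_0$, and let
\[ U_\theta(a,b)=a\,b^{n_\theta}\,a\,b^{n_\theta+1}\,a\,b^{n_\theta+2}\,a. \]
Given $\theta=(w,j,i,x)\in\Theta_0$, write $a_r=d_{(w,j,r,\mathsf a)}$ and $b_r=d_{(w,j,r,\mathsf b)}$ for $r=1,2$. Define
\[ e_{\theta,i}=d_\theta\,U_\theta(a_i,b_i)\in D_i,\qquad e_{\theta,3-i}=U_\theta(a_{3-i},b_{3-i})\in D_{3-i}. \]
For $r=1,2$ let $E_r=\langle e_{\theta,r}\mid\theta\in\Theta_0\rangle$.

Consider a reduced, or cyclically reduced, word in the $e_{\theta,r}$. Cancellation between two adjacent letters stops within their outer powers of $b$, and leaves a non-zero power whose exponent is divisible by $3$. So each letter $e_{\theta,r}^{\pm1}$ contributes a maximal power $b^{\pm(n_\theta+1)}$ to the reduced form, and no other maximal power of a $b$--letter has length congruent to $1$ modulo $3$. Hence the $e_{\theta,r}$ freely generate $E_r$, and non-trivial elements of $E_r$ have length greater than $n$.

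This also shows that $E_r$ is malnormal in $D_r$. In the Cayley tree of $D_r$, the axis of a non-trivial element of $E_r$ contains a maximal $b$--segment of length $n_\theta+1$ for some $\theta$. Each such segment is an $E_r$--translate of the one on the path from $1$ to $e_{\theta,r}$. An element of $D_r$ taking one such axis to another must therefore lie in $E_r$.

Let $A$ be the quotient of $L$ by the relations $e_{\theta,1}=e_{\theta,2}$, so that $A=L_1\ast_{E_1=E_2}L_2$. By Proposition~\ref{p:malnormal} and the previous paragraph, $E_r$ and the factors of $L_r$ form a malnormal collection in $L_r$. By Theorem~\ref{t:RH}\eqref{i:yang} and Lemma~\ref{l:glue}\eqref{i:amalgam}, $(A,\mc P_A)$ is relatively hyperbolic and the splitting is admissible. Splitting each $L_r$ repeatedly over the trivial group proves \eqref{i:Ahier}. The same two results show that $\overline D=D_1\ast_{E_1=E_2}D_2$ is hyperbolic.

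In the decomposition $D_1\ast D_2$, no syllable of an element of $\mc F\cap D$ lies in $E_1\cup E_2$. So the kernel of $D\to\overline D$ is disjoint from $\mc F$. Apply Theorem~\ref{t:RH}\eqref{i:fill} with this kernel for $D$, and trivial kernels for the other peripheral subgroups. The $C_j$ embed in $A$, and $A$ is hyperbolic relative to the $C_j$, $\overline D$ and the marker factors. By Theorem~\ref{t:RH}\eqref{i:refine} we may discard $\overline D$. Since $C_j=P_{j,1}\ast P_{j,2}\ast F(S_j)$, this proves \eqref{i:Aadapted}.

Any two colors have the form $\{j,j^+\}$. Let $Z\le A$ be generated by the $\zeta_s$ of position $w$ and color $j$ or $j^+$, and let $\theta=(w,j,i,x)\in\Theta_0$. The corresponding elements $a_1,b_1,a_2,b_2$ lie in $Z$. The relation $e_{\theta,1}=e_{\theta,2}$ gives $d_\theta\in Z$, and hence $x\in Z$. So $\Sigma\subset Z$, which proves \eqref{i:Agen}.
\end{proof}

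\subsection{The group $G$}

For $j\in\{1,2,3\}$, Proposition~\ref{p:malnormal} gives an isomorphism $\phi_j\co C_j\to C_{j+3}$ which takes $P_{j,i}$ to $P_{j+3,i}$ by the identity map of $P$, and satisfies
\[ \phi_j\bigl(w(s)u_s\bigr)=u_{s'}\qquad\text{for }s\in S_j. \]
Define
\[ G=\bigl\langle A,t_1,t_2,t_3\ \big|\ t_jht_j\inv=\phi_j(h)\ \text{ for }h\in C_j\bigr\rangle,\qquad\mc P=\{P_{j,i}\mid j\ne4,5,6\}. \]

\begin{proposition}\label{p:G}
The pair $(G,\mc P)$ is relatively hyperbolic, and has a malnormal hierarchy in which $A$ is a vertex group. No proper almost malnormal subgroup of $G$ contains $A$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{p:A} and three applications of Lemma~\ref{l:glue}\eqref{i:hnn}. If $A\le R$, then $R\cap R^{t_j}$ contains the infinite group $C_{j+3}$. If $R$ is almost malnormal it therefore contains each $t_j$, so $R=G$.
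\end{proof}

\section{Actions on cube complexes}\label{s:actions}

\subsection{Expanding actions}

\begin{proof}[Proof of Theorem~\ref{t:technical}]
Let $K=6N\kappa(4K_1+2)$, which does not depend on $k$. Choose $k$ large enough for this $K$ in Proposition~\ref{p:criterion}, and construct $A$ and $(G,\mc P)$ as in Section~\ref{s:construction}. By Proposition~\ref{p:G}, only Item~\eqref{i:bounded} remains to be proved.

Let $G$ act on $X$ as in that item, with set of half-spaces $\Omega$. The group $L$ acts on $\mathbb E(X)$ through $A$, and it suffices to verify \eqref{eq:criterion}. Fix $\xi\in\mathbb E(X)$ and write $\sigma=\sigma(\xi)$. For $w\in W$ and $j\in\{1,2,3\}$ define
\[ \eta_{w,j}=w\xi-t_j\inv\xi\in\ell^2(\Omega),\qquad\Omega_{w,j}=\bigcup_{s\in S_j,\ w(s)=w}\supp\bigl(w\zeta_sw\inv\bigr). \]

We first show that $\eta_{w,j}$ is small on $\Omega_{w,j}$. Let $s\in S_j$ have position $w$ and side $i$, and put $y=wu_s$. Let $x\in P_{j,i}$ and $x'\in P_{j+3,i}$ be the copies of one element of $\Sigma_P$. The definition of $\phi_j$ gives
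\[ yxy\inv=w\,(u_sxu_s\inv)\,w\inv=t_j\inv\,(u_{s'}x'u_{s'}\inv)\,t_j . \]
By \eqref{eq:short}, this element moves each of $w\xi$ and $t_j\inv\xi$ by at most $(2K_1k+1)\sigma$. Hence $x$ moves the vector $y\inv\eta_{w,j}$ by at most $(4K_1k+2)\sigma$. Since $\Omega$ is $(z,\kappa)$--expanding for $P_{j,i}$, the restriction of $\eta_{w,j}$ to $y\cdot\supp(z_s)=\supp(w\zeta_sw\inv)$ has norm at most $\kappa(4K_1k+2)\sigma$. Summing over $s$,
\begin{equation}\label{eq:small}
\bigl\|\eta_{w,j}|_{\Omega_{w,j}}\bigr\|\le N\kappa(4K_1k+2)\sigma\le\tfrac16Kk\sigma .
\end{equation}

Now let $\mathfrak h$ be a half-space which is not $A$--invariant. By Proposition~\ref{p:A}\eqref{i:Agen}, the elements $w\zeta_sw\inv$ of position $w$ and any two colors generate $wAw\inv=A$. So $\mathfrak h$ lies in at least two of $\Omega_{w,1},\Omega_{w,2},\Omega_{w,3}$. Since $1\in W$, it also lies in at least two of $\Omega_{1,1},\Omega_{1,2},\Omega_{1,3}$. Therefore $\mathfrak h\in\Omega_{w,j}\cap\Omega_{1,j}$ for some $j$.

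The vector $w\xi-\xi$ vanishes on $A$--invariant half-spaces, so it is supported on the union of the three sets $\Omega_{w,j}\cap\Omega_{1,j}$. For each $j$ we have $w\xi-\xi=\eta_{w,j}-\eta_{1,j}$. By \eqref{eq:small}, its restriction to each of the three sets has norm at most $\frac13Kk\sigma$. Thus $\|w\xi-\xi\|\le Kk\sigma$.

By Proposition~\ref{p:criterion}, $A$ fixes a point of $\mathbb E(X)$, and so has bounded orbits in $X$.
\end{proof}

\subsection{Relatively geometric actions}

The following observation is well known.

\begin{lemma}\label{l:full}
In a relatively geometric action on a \CAT$(0)$ cube complex, half-space stabilizers are full.
\end{lemma}

\begin{proof}
Let $R$ be a maximal parabolic and $\mathfrak h$ a half-space, and suppose that $H=R\cap\Stab(\mathfrak h)$ is infinite. The group $R$ fixes a point, so $H$ fixes the projection of that point to the hyperplane bounding $\mathfrak h$. The smallest cube containing the projection is crossed by the hyperplane. Its stabilizer contains $H$, and so has finite index in a maximal parabolic, which is $R$ by almost malnormality. Hence a finite-index subgroup of $R$ fixes this cube pointwise, and so preserves $\mathfrak h$.
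\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $z\ne1$ lying in every finite-index subgroup of $P$. Let $\Omega$ be a $P$--set whose point stabilizers are finite or of finite index. Then $\supp(z)$ lies in the union of the orbits with finite stabilizers. Applying Lemma~\ref{l:kesten} to this union shows that $\Omega$ is $(z,\kappa)$--expanding for $\kappa=\sqrt{\kappa_0|\Sigma_P|}$. Let $(G,\mc P)$ and $A$ be given by Theorem~\ref{t:technical} for these $z$ and $\kappa$.

Suppose that a finite-index subgroup $G_0$ acts relatively geometrically on $X$. By Lemma~\ref{l:full}, the half-space stabilizers for the induced action of $G$ on $X^n$ are full in $(G,\mc P)$. So $A$ has bounded orbits in $X^n$, and $A\cap G_0$ has bounded orbits in $X$. Since $X$ is finite-dimensional, $A\cap G_0$ fixes a point, and so is finite or parabolic. But it has infinite intersection with each of the twelve elements of $\mc P$, which contradicts almost malnormality of $\mc P$.
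\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kazhdan}]
The group $P$ is infinite with property (T), so it is finitely generated and non-amenable. Choose $z$ as in the previous proof. There is $\kappa$ so that $\|\eta\|\le\kappa\max_{x\in\Sigma_P}\|x\eta-\eta\|$ in every orthogonal representation of $P$ without invariant vectors. In any $P$--set, $\supp(z)$ lies in the union $\Omega_\infty$ of the infinite orbits, and $\ell^2(\Omega_\infty)$ has no invariant vectors. So every $P$--set is $(z,\kappa)$--expanding, and Theorem~\ref{t:technical} gives the first assertion.

In a relatively geometric action of $G$ with respect to any relatively hyperbolic structure, the infinite group $A$ therefore lies in a maximal parabolic. By Theorem~\ref{t:technical}\eqref{i:big}, that parabolic is $G$.
\end{proof}

\section{Lattices in products of trees}\label{s:lattices}

In this section we prove Theorem~\ref{t:cocompact}. In a proper cubulation the hyperplanes cut the peripheral subgroups, so Lemma~\ref{l:full} is not available. We instead choose $P$ so that it has very few convex subgroups.

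\subsection{The peripheral group}

Let $T$ and $T'$ be the Bruhat--Tits trees of $\PGL_2(\mathbb Q_5)$ and $\PGL_2(\mathbb Q_{13})$. Mozes \cite{Mozes} (see also \cite[\S2.4]{BM}) constructed from the rational quaternions a torsion-free lattice
\[ \Lambda\le\PGL_2(\mathbb Q_5)\times\PGL_2(\mathbb Q_{13}), \]
which acts simply transitively on the vertices of $T\times T'$ and projects injectively to each factor. Let $F$ be the stabilizer in $\Lambda$ of a vertex $v\in T$, and $F'$ the stabilizer of a vertex of $T'$. These are non-abelian free groups, acting freely on $T'$ and $T$ respectively.

Let $\bar\Lambda$ be a second copy of $\Lambda$, and define $P=\Lambda\ast_F\bar\Lambda$. This is the fundamental group of two copies of $\Lambda\backslash(T\times T')$, glued along the image of $\{v\}\times T'$. The resulting square complex has one vertex, whose link is complete bipartite. Its universal cover is therefore a product of regular trees $\widehat T\times T'$ \cite{WiseCSC}. We identify the vertex set with $P$, so that $\Lambda$ is the vertex set of a convex copy of $T\times T'$, and similarly for $\bar\Lambda$. Choose $\Sigma_P$ to contain bases of $F$, of $F'$ and of the copy of $F'$ in $\bar\Lambda$.

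The next lemma is Wise's proof that such a double is not residually finite.

\begin{lemma}\label{l:z}
There is $z\in P\smallsetminus\{1\}$ which, in any $P$--set, fixes every point whose $\Lambda$--orbit and $\bar\Lambda$--orbit are both finite.
\end{lemma}

\begin{proof}
Suppose that $F$ is separable in $\Lambda$. Then so is the subgroup $F_1$ fixing $v$ and all its neighbors, which has finite index in $F$. Hence there is a finite-index normal subgroup $\Lambda_0$ with $\Lambda_0\cap F\le F_1$. By normality and transitivity, an element of $\Lambda_0$ which fixes a vertex of $T$ also fixes its neighbors. It thus fixes $T$, and is trivial. But $\Lambda_0\cap F$ is infinite, a contradiction.

So there is $\lambda\in\Lambda\smallsetminus F$ in the profinite closure of $F$. Let $z=\bar\lambda\inv\lambda\ne1$. If both orbits of $\omega$ are finite, there is a finite-index normal subgroup $\Lambda_0$ of $\Lambda$ so that $\Lambda_0$ and $\bar\Lambda_0$ fix $\omega$. Choose $f\in F$ with $\lambda\in f\Lambda_0$. Then $\lambda\omega=f\omega=\bar\lambda\omega$.
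\end{proof}

Call a subgroup of $P$ \emph{convex} if it acts cocompactly on a product of non-empty subtrees in $\widehat T\times T'$. Define convex subgroups of $\Lambda$ in the same way, using $T\times T'$. The following is an analog of theorems of Kleiner--Leeb \cite{KL} and Quint \cite{Quint} for symmetric spaces.

\begin{lemma}\label{l:convex}
Let $H\le\Lambda$ be convex and of infinite index. Then either $F\cap H^g$ is cyclic for all $g\in\Lambda$, or $F'\cap H^g$ is cyclic for all $g\in\Lambda$.
\end{lemma}

\begin{proof}
Let $H$ act cocompactly on $U\times U'$. If $U'$ has at most two ends, then $F\cap H^g$ is cyclic, since it acts freely on $gU'$. The same holds for $U$ and $F'$. So suppose that $U$ and $U'$ each have at least three ends. We show that $U=T$. By symmetry $U'=T'$, so that $H$ has finite index, a contradiction.

The stabilizer $H_u$ of a vertex $u\in U$ acts freely and cocompactly on $U'$, so it is a non-abelian free group. It embeds in the compact stabilizer of $u$ in $\PGL_2(\mathbb Q_5)$. Its closure is an infinite compact $5$--adic Lie group, whose Lie algebra is a non-zero $H_u$--invariant subspace of $\mathfrak{sl}_2(\mathbb Q_5)$. Proper algebraic subgroups of $\PGL_2$ are virtually solvable, so $H_u$ is Zariski dense. The adjoint representation is irreducible, so the Lie algebra is all of $\mathfrak{sl}_2(\mathbb Q_5)$ and the closure of $H_u$ is open.

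This closure preserves $U$, and its orbits in $\partial T=\mathbb P^1(\mathbb Q_5)$ are open. Hence $\partial U$ has non-empty interior, and $U$ contains arbitrarily large balls of $T$. Since $H$ acts cocompactly on $U$, we have $U=T$.
\end{proof}

\begin{proposition}\label{p:expanding}
Let $z$ be as in Lemma~\ref{l:z}. There is $\kappa$ so that every $P$--set $\Omega$ with convex point stabilizers is $(z,\kappa)$--expanding.
\end{proposition}

\begin{proof}
If $H\le P$ is convex then so is $H\cap\Lambda\le\Lambda$. To see this, thicken the subtrees for $H$ until their product meets $T\times T'$. The vertex set of the product is a finite union of cosets $Hg$, and each $Hg\cap\Lambda$ is empty or a coset of $H\cap\Lambda$. So $H\cap\Lambda$ acts cocompactly on the intersection with $T\times T'$.

By Lemma~\ref{l:convex}, on each infinite $\Lambda$--orbit in $\Omega$ one of $F$ and $F'$ acts with amenable stabilizers. Let $\Omega_1$ be the union of these orbits. Apply Lemma~\ref{l:kesten} to each of them and sum. We obtain
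\[ \|\eta|_{\Omega_1}\|^2\le\kappa_0\sum_{x\in\Sigma_P}\|x\eta-\eta\|^2\qquad\text{for }\eta\in\ell^2(\Omega), \]
with $\kappa_0$ independent of $\Omega$. The same holds for the union $\Omega_2$ of the infinite $\bar\Lambda$--orbits. By Lemma~\ref{l:z}, $\supp(z)\subseteq\Omega_1\cup\Omega_2$, so we may take $\kappa=\sqrt{2\kappa_0|\Sigma_P|}$.
\end{proof}

\subsection{Proper cocompact actions}

We need two further results. First, suppose that a relatively hyperbolic group acts properly and cocompactly on a \CAT$(0)$ cube complex. Sageev and Wise \cite[Theorem 1.1]{SW} prove that each full relatively quasi-convex subgroup acts cocompactly on a convex sub-complex, which may be chosen to contain any given compact set. Second, Fioravanti and Sisto \cite[Theorem 4.7]{FS} prove that a product of bushy hyperbolic spaces, such as $\widehat T\times T'$, has a unique coarse median structure. In particular, a quasi-isometry from a finite-dimensional \CAT$(0)$ cube complex to $\widehat T\times T'$ preserves medians up to bounded error.

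\begin{lemma}\label{l:hyperplane}
Let a finite-index subgroup $P_0\le P$ act properly and cocompactly on a \CAT$(0)$ cube complex $Y$. The stabilizer $H$ of any half-space of $Y$ is a convex subgroup of $P$.
\end{lemma}

\begin{proof}
The group $H$ acts cocompactly on the carrier of a hyperplane, which is convex in $Y$. Let $O$ be an $H$--orbit of vertices in $\widehat T\times T'$. There is a coarsely $P_0$--equivariant quasi-isometry $Y\to\widehat T\times T'$, and it coarsely preserves medians. So there is $\rho$ such that every combinatorial geodesic with endpoints in $O$ lies in the $\rho$--neighborhood of $O$.

Let $U$ and $U'$ be the convex hulls of the two projections of $O$, and let $(u,u')$ be a vertex of $U\times U'$. Some geodesic with endpoints in $O$ contains a vertex with first coordinate $u$. Hence there is $(x,x')\in O$ with $d(x,u)\le\rho$. Similarly, there is $(y,y')\in O$ with $d(y',u')\le\rho$. The vertex $(x,y')$ lies on a geodesic between these two points of $O$, so $(u,u')$ is within $3\rho$ of $O$. Thus $H$ acts cocompactly on $U\times U'$.
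\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cocompact}]
Apply Theorem~\ref{t:technical} to $P$, with $z$ and $\kappa$ from Proposition~\ref{p:expanding}. The resulting group $G$ is torsion-free, because its hierarchy ends in torsion-free groups.

Suppose that a finite-index subgroup $G_0$ acts properly and cocompactly on a \CAT$(0)$ cube complex $X$. Let $\mathfrak h$ be a half-space of $X$. Let $R$ be a maximal parabolic of $G$, identified with $P$ by conjugating it to an element of $\mc P$. Then $R\cap G_0$ is a maximal parabolic of $G_0$. By the theorem of Sageev and Wise, it acts cocompactly on a convex sub-complex $Y$ containing an edge which leaves $\mathfrak h$. The stabilizer in $R\cap G_0$ of the half-space $\mathfrak h\cap Y$ is $R\cap\Stab_{G_0}(\mathfrak h)$. By Lemma~\ref{l:hyperplane}, this is a convex subgroup of $R$.

It follows that each element of $\mc P$ acts with convex stabilizers on the half-spaces of $X^n$, for the induced action of $G$. By Proposition~\ref{p:expanding} and Theorem~\ref{t:technical}, $A$ has bounded orbits in $X^n$. So the infinite group $A\cap G_0$ has bounded orbits in $X$, which contradicts properness.
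\end{proof}

\end{document}
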